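\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{natbib}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{A short proof of weak convergence for adaptive Markov chain Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}
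\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Brown and Rosenthal that an adaptive Markov chain Monte Carlo process converges weakly under weak containment and weak diminishing adaptation. The proof shows that appending one non-adaptive step does not change the limiting error, and it involves no coupling of trajectories. The diminishing adaptation condition is taken with the uniformity in time that the original proof uses. A counterexample shows that the theorem is false if the printed condition is read literally, without this uniformity. The same computation yields the weak law of large numbers for Lipschitz functions.
\end{abstract}

\section{Introduction}

Markov chain Monte Carlo (MCMC) approximates a target probability measure by simulating a Markov chain, and the quality of the approximation usually hinges on tuning parameters. Adaptive MCMC revises these parameters during the run using the samples collected so far \citep{haario}. The resulting process is not Markov, and its convergence needs a separate argument.

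In total variation, \citet{rr} obtain convergence from two conditions. Containment asks that the kernels visited by the process mix at comparable speeds, and diminishing adaptation asks that consecutive kernels become close. Martingale methods give finer limit theorems under stronger conditions \citep{am, lv}, and have been carried over to Wasserstein contractive kernels with increasingly rare adaptation \citep{hlrr, hr}. Without assuming contraction, \citet[Theorem 6]{br} extend the theorem of Roberts and Rosenthal to bounded Wasserstein distances, which covers kernels that do not converge in total variation. Their proof, the only one we know of, couples the trajectory of the process with that of a second process whose adaptation has been stopped. It uses measurably selected optimal couplings, a chain of tolerances chosen backwards in time, and union bounds along the trajectory.

The main contribution of this article is a proof that needs none of these constructions. Let $a_n$ be the limiting distance to the target when the state at time $t \to \infty$ is moved by $n$ further steps of the current kernel. Diminishing adaptation gives $a_{n-1} = a_n$, and containment gives $a_n \to 0$. Hence $a_0 = 0$, which is the theorem.

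One point in the statement needs correction. The weak diminishing adaptation condition involves a limit in space and a limit in time. As printed in \citet[Assumption 4]{br}, the spatial limit is taken first, whereas their proof uses a single spatial tolerance for all large times. \emph{Under the literal reading the theorem is false}, as Example~\ref{ex:counter} shows. We prove it with the condition exactly as the original proof uses it, and with no other change to the hypotheses or the conclusion. For equicontinuous kernels the printed condition is enough (Proposition~\ref{prop:implications}).

The ingredients have precedents. Comparing the adaptive and stopped processes one step at a time, through a telescoping sum, is familiar in total variation \citep{ar, at, fmp}. The recursion in Lemma~\ref{lem:powers} is a variant of the Wasserstein perturbation recursion for Lipschitz kernels \citep{rs}, with the Lipschitz property replaced by a use of Markov's inequality that also occurs in \citet[Lemma 8]{br}. The simplification comes from combining them so that only two consecutive kernels are ever compared, both started at the same point.

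Sections~\ref{sec:process} and~\ref{sec:wasserstein} fix notation and recall two textbook facts on Wasserstein distances. Section~\ref{sec:example} gives the counterexample. Section~\ref{sec:main} proves the convergence theorem, Section~\ref{sec:lln} derives the law of large numbers, and Section~\ref{sec:conclusion} concludes. All references to \citet{br} are to the arXiv version.

\section{Background: adaptive Markov chain Monte Carlo processes}
\label{sec:process}

Write $\Z_+$ for the positive integers, $\wedge$ and $\vee$ for minimum and maximum, and $\delta_x$ for the point mass at $x$. The state space $\X$ and the parameter space $\Y$ are Polish, and the target $\pi$ is a Borel probability measure on $\X$. Let $(\P_\gamma)_{\gamma \in \Y}$ be Markov kernels on $\X$, jointly Borel in $(\gamma, x)$, with $\P_\gamma^0(x, \cdot) = \delta_x$.

An \emph{adaptive process} $(\Gamma_t, X_t)_{t \ge 0}$ starts from a probability measure $\mu$ on $\Y \times \X$. Given the history $\Hist_t = \sigma(\Gamma_s, X_s : s \le t)$, it draws $\Gamma_{t+1}$ by an arbitrary rule and then draws $X_{t+1}$ from $\P_{\Gamma_{t+1}}(X_t, \cdot)$. The law of $X_t$ is denoted by $\mu\A^{(t)}$. We need only one consequence of this definition: for $n \ge 1$ and bounded Borel $\varphi : \X \to \R$,
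\begin{equation}
\E\left[ (\P_{\Gamma_{t+1}}^{n-1} \varphi)(X_{t+1}) \bigm| \Hist_t, \Gamma_{t+1} \right]
= (\P_{\Gamma_{t+1}}^{n} \varphi)(X_t).
\label{eq:shift}
\end{equation}

\section{Background: Wasserstein distances}
\label{sec:wasserstein}

Let $d$ be a lower semicontinuous metric on $\X$, which need not generate its topology. For Borel probability measures $\alpha, \beta$ on $\X$, set
\[
\W_{d \wedge 1}(\alpha, \beta) = \inf_{\xi} \int_{\X \times \X} [d(x, y) \wedge 1] \, \xi(dx, dy),
\]
where $\xi$ ranges over the couplings of $\alpha$ and $\beta$. The discrete metric gives the total variation distance. If $d$ generates the topology, then $\W_{d \wedge 1}$ metrizes weak convergence.

The first fact we use is the triangle inequality for $\W_{d \wedge 1}$, which follows from the gluing lemma \citep[Lemma 7.6]{villani}. The second is Jensen's inequality: for random probability measures $A, B$ on $\X$ with mean measures $\E A, \E B$,
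\begin{equation}
\W_{d \wedge 1}(\E A, \E B) \le \E \, \W_{d \wedge 1}(A, B).
\label{eq:jensen}
\end{equation}
Indeed, by Kantorovich duality \citep[Theorem 1.3]{villani}, $\W_{d \wedge 1}(\alpha, \beta)$ is the supremum of $\int f \, d\alpha + \int g \, d\beta$ over bounded continuous $f, g$ with $f(x) + g(y) \le d(x, y) \wedge 1$. It is therefore lower semicontinuous in $(\alpha, \beta)$, hence Borel, and \eqref{eq:jensen} says that a supremum of expectations is at most the expectation of the supremum.

From now on, $\rho$ and $\tilde\rho$ are lower semicontinuous metrics on $\X$ with $\rho \wedge 1 \le \tilde\rho \wedge 1$. Mixing and adaptation are measured by
\begin{align*}
M_{\e, \rho}(\gamma, x) &= \inf\left\{ N \ge 0 : \W_{\rho \wedge 1}(\P_\gamma^n(x, \cdot), \pi) \le \e \text{ for all } n \ge N \right\},
\\
D_{\tilde\rho, r}(\gamma', \gamma) &= \sup_{\tilde\rho(x, y) \le r} \W_{\tilde\rho \wedge 1}\left( \P_{\gamma'}(x, \cdot), \P_{\gamma}(y, \cdot) \right).
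\end{align*}
The function $D_{\tilde\rho, r}$ takes values in $[0, 1]$ and is nondecreasing in $r$. The sets $\{ D_{\tilde\rho, r} > c \}$ are projections of Borel sets, so they are universally measurable \citep[Theorem 21.10]{kechris}, and we take the probability space to be complete.

\citet{br} allow any coupling of the two kernels in $D_{\tilde\rho, r}$. The optimal one gives the weakest hypothesis, and with it their printed adaptation condition reads
\begin{equation}
\lim_{r \downarrow 0} D_{\tilde\rho, r}(\Gamma_{t+1}, \Gamma_t) \longrightarrow 0
\quad \text{in probability as } t \to \infty.
\label{eq:printed}
\end{equation}

\section{A motivating example}
\label{sec:example}

Condition \eqref{eq:printed} allows the kernels to become less and less continuous as time passes. The following example shows that this can destroy convergence even under the strongest form of containment. The proofs in later sections do not depend on it.

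\begin{example}
\label{ex:counter}
(Failure under the printed condition)
Take the compact space $\X = \{-1, 0\} \cup \{ 1/k : k \in \Z_+ \}$ with $\rho = \tilde\rho$ the usual distance, and let $\Y = \Z_+$ and $\pi = \delta_{-1}$. For $m \in \Z_+$, put $p_m(x) = (mx \vee 0) \wedge 1$ and
\[
K_m(x, \cdot) = p_m(x) \delta_0 + (1 - p_m(x)) \delta_{-1},
\qquad
\P_m(x, \cdot) =
\begin{cases}
\delta_{1/(m+1)}, & x = 1/m, \\
K_m(x, \cdot), & x \ne 1/m.
\end{cases}
\]
Under $\P_m$, every point reaches $\{-1, 0\}$ within two steps, and both of these points move to $-1$. So $\pi$ is invariant, $\P_m^n(x, \cdot) = \pi$ for all $n \ge 3$, and $M_{\e, \rho} \le 3$ everywhere.

Since $K_m(1/m, \cdot) = \delta_0$, the measures $\P_m(x, \cdot)$ and $K_m(x, \cdot)$ are always within $1/(m+1)$ in $\W_{\rho \wedge 1}$. Also $|p_{m+1} - p_m| \le 1/(m+1)$, and hence
\[
\sup_{x \in \X} \W_{\rho \wedge 1}\left( \P_{m+1}(x, \cdot), \P_m(x, \cdot) \right) \le \frac{3}{m+1}.
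\]
The map $x \mapsto \P_m(x, \cdot)$ is continuous, because $p_m$ is continuous and $1/m$ is isolated, and by compactness it is uniformly continuous. It follows that $\lim_{r \downarrow 0} D_{\rho, r}(m+1, m) \le 3/(m+1)$, so the adaptation $\Gamma_t = t + 1$ satisfies \eqref{eq:printed}. However, starting from $X_0 = 1/2$ gives $X_t = 1/(t+2)$, and
\[
\W_{\rho \wedge 1}(\mu\A^{(t)}, \pi) = 1 \quad \text{for every } t.
\]
\end{example}

\section{Main results}
\label{sec:main}

The first condition below is that of \citet[Assumption 4]{br}. The second is the form of their adaptation condition that is invoked in the proof of their Lemma 8, where the tolerances are chosen.

\begin{assumption}
\label{as:main}
The adaptive process $(\Gamma_t, X_t)_{t \ge 0}$ satisfies the following.
\begin{enumerate}
\item (Weak containment) For every $\e \in (0, 1)$,
\begin{equation}
\lim_{n \to \infty} \sup_{t \ge 0} \Prob\left( M_{\e, \rho}(\Gamma_t, X_t) > n \right) = 0.
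\label{eq:containment}
\end{equation}
\item (Weak diminishing adaptation) For every $\e \in (0, 1)$ there is an $r > 0$ such that $\Prob( D_{\tilde\rho, r}(\Gamma_{t+1}, \Gamma_t) > \e ) \le \e$ for all large $t$. Equivalently,
\begin{equation}
\lim_{r \downarrow 0} \limsup_{t \to \infty} \E \, D_{\tilde\rho, r}(\Gamma_{t+1}, \Gamma_t) = 0.
\label{eq:da}
\end{equation}
\end{enumerate}
\end{assumption}

Conditions \eqref{eq:printed} and \eqref{eq:da} differ only in the order of the two limits. The next result, which is not needed for the theorem, shows that the order is immaterial in the usual settings.

\begin{proposition}
\label{prop:implications}
\leavevmode
\begin{enumerate}
\item If the total variation distance between $\P_{\Gamma_{t+1}}(x, \cdot)$ and $\P_{\Gamma_t}(x, \cdot)$ tends to $0$ in probability uniformly in $x$, then \eqref{eq:da} holds with $\tilde\rho$ the discrete metric.
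\item Suppose \eqref{eq:printed} holds and, for $d = \rho$ or $d = \tilde\rho$, the kernels are equicontinuous in the sense that $\omega(r) = \sup_{\gamma} D_{d, r}(\gamma, \gamma) \to 0$ as $r \downarrow 0$. Then \eqref{eq:da} holds with $d$ in the role of $\tilde\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the discrete metric and $r < 1$, the supremum defining $D_{\tilde\rho, r}$ is over $x = y$, which gives the first claim. For the second, the triangle inequality gives $D_{d, r} \le D_{\tilde\rho, 0} + \omega(r)$, and $\E \, D_{\tilde\rho, 0}(\Gamma_{t+1}, \Gamma_t) \to 0$ by \eqref{eq:printed}.
\end{proof}

For instance, the contraction hypotheses used to verify containment in \citet[Lemma 12 and Theorem 18]{br} give $\omega(r) \le r$ for $d = \rho$ and $r < 1$. In those settings the following theorem holds with the printed condition.

\begin{theorem}
\label{thm:main}
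Under Assumption~\ref{as:main},
\[
\lim_{t \to \infty} \W_{\rho \wedge 1}(\mu\A^{(t)}, \pi) = 0.
\]
\end{theorem}

The proof uses one lemma, which says that diminishing adaptation passes to every fixed power of the kernels. Define
\[
G_{t, n} = \W_{\tilde\rho \wedge 1}\left( \P_{\Gamma_{t+1}}^n(X_t, \cdot), \P_{\Gamma_t}^n(X_t, \cdot) \right).
\]

\begin{lemma}
\label{lem:powers}
If \eqref{eq:da} holds, then $\lim_{t \to \infty} \E \, G_{t, n} = 0$ for every $n \ge 0$.
\end{lemma}

\begin{proof}
Let $r \in (0, 1)$. For all $\gamma', \gamma \in \Y$ and $x, y \in \X$,
\[
\W_{\tilde\rho \wedge 1}\left( \P_{\gamma'}(x, \cdot), \P_\gamma(y, \cdot) \right)
\le D_{\tilde\rho, r}(\gamma', \gamma) + \frac{\tilde\rho(x, y) \wedge 1}{r},
\]
since the first term suffices if $\tilde\rho(x, y) \le r$ and the second exceeds $1$ otherwise. Integrating against a coupling of probability measures $\alpha$ and $\beta$, applying \eqref{eq:jensen}, and taking the infimum over couplings gives
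\[
\W_{\tilde\rho \wedge 1}(\alpha \P_{\gamma'}, \beta \P_\gamma)
\le D_{\tilde\rho, r}(\gamma', \gamma) + \frac{\W_{\tilde\rho \wedge 1}(\alpha, \beta)}{r}.
\]
In particular,
\begin{equation}
G_{t, n+1} \le D_{\tilde\rho, r}(\Gamma_{t+1}, \Gamma_t) + \frac{G_{t, n}}{r}.
\label{eq:recursion}
\end{equation}
Now induct on $n$, starting from $G_{t, 0} = 0$. If $\E \, G_{t, n} \to 0$, then taking expectations in \eqref{eq:recursion} and letting first $t \to \infty$ and then $r \downarrow 0$ gives $\E \, G_{t, n+1} \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\nu_{t, n} = \E\left[ \P_{\Gamma_t}^n(X_t, \cdot) \right],
\qquad
a_n = \limsup_{t \to \infty} \W_{\rho \wedge 1}(\nu_{t, n}, \pi).
\]
Since $\nu_{t, 0} = \mu\A^{(t)}$, we must show that $a_0 = 0$. For $n \ge 1$, identity \eqref{eq:shift} gives $\nu_{t+1, n-1} = \E[ \P_{\Gamma_{t+1}}^n(X_t, \cdot) ]$. By \eqref{eq:jensen}, $\rho \wedge 1 \le \tilde\rho \wedge 1$, and Lemma~\ref{lem:powers},
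\begin{equation}
\W_{\rho \wedge 1}(\nu_{t+1, n-1}, \nu_{t, n}) \le \E \, G_{t, n} \longrightarrow 0
\quad \text{as } t \to \infty.
\label{eq:step}
\end{equation}
So $a_{n-1} = a_n$ by the triangle inequality. Using \eqref{eq:jensen} again, for every $n$ and every $\e \in (0, 1)$,
\begin{equation}
a_0 = a_n
\le \sup_{t \ge 0} \E \, \W_{\rho \wedge 1}\left( \P_{\Gamma_t}^n(X_t, \cdot), \pi \right)
\le \e + \sup_{t \ge 0} \Prob\left( M_{\e, \rho}(\Gamma_t, X_t) > n \right).
\label{eq:last}
\end{equation}
Let $n \to \infty$ using \eqref{eq:containment}, and then let $\e \downarrow 0$.
\end{proof}

\section{A weak law of large numbers}
\label{sec:lln}

This section recovers the law of large numbers of \citet[Corollary 14]{br} under Assumption~\ref{as:main}. There it is deduced from convergence of the marginals. That alone is not enough, as the constant process $X_t = X_0 \sim \pi$ shows, so we apply the argument above to covariances. Write
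\[
\kappa_n = \sup_{t \ge 0} \E \, \W_{\rho \wedge 1}\left( \P_{\Gamma_t}^n(X_t, \cdot), \pi \right),
\]
and note that $\kappa_n \to 0$ by \eqref{eq:containment} and the last inequality in \eqref{eq:last}.

\begin{theorem}
\label{thm:lln}
Suppose Assumption~\ref{as:main} holds and $\varphi : \X \to \R$ is Borel and $\rho$-Lipschitz. If $\varphi$ is bounded, then for every $p \in \Z_+$,
\begin{equation}
\lim_{T \to \infty} \E \left| \frac{1}{T} \sum_{t=1}^T \varphi(X_t) - \int_\X \varphi \, d\pi \right|^p = 0.
\label{eq:lln}
\end{equation}
If instead, for some $x_0 \in \X$, the sequence $(\rho(X_t, x_0)^2)_{t \ge 0}$ is uniformly integrable and $\int \rho(x, x_0) \, \pi(dx) < \infty$, then \eqref{eq:lln} holds with $p = 2$.
\end{theorem}

\begin{proof}
For bounded $\varphi$ it suffices to treat $p = 2$. Center and scale so that $\int \varphi \, d\pi = 0$ and $|\varphi(x) - \varphi(y)| \le \rho(x, y) \wedge 1$. Then $|\varphi| \le 1$ and $|\int \varphi \, d\alpha - \int \varphi \, d\beta| \le \W_{\rho \wedge 1}(\alpha, \beta)$ for all probability measures $\alpha, \beta$. Fix $N \in \Z_+$ and $0 \le s \le t - N$, and put
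\[
c_n = \E\left[ \varphi(X_s) \, (\P_{\Gamma_{t-n}}^n \varphi)(X_{t-n}) \right],
\qquad 0 \le n \le N.
\]
For $1 \le n \le N$, the variable $X_s$ is $\Hist_{t-n}$-measurable, so \eqref{eq:shift} gives $c_{n-1} = \E[ \varphi(X_s) (\P_{\Gamma_{t-n+1}}^n \varphi)(X_{t-n}) ]$. Thus $|c_{n-1} - c_n| \le \E \, G_{t-n, n}$. Since also $|c_N| \le \kappa_N$,
\[
\left| \E[ \varphi(X_s) \varphi(X_t) ] \right| = |c_0| \le \kappa_N + \sum_{n=1}^N \E \, G_{t-n, n}.
\]
By Lemma~\ref{lem:powers}, the right side is at most $\kappa_N + 1/N$ once $t \ge t_0$, where $t_0$ depends on $N$ but not on $s$. At most $2NT + t_0^2$ pairs $(s, t) \in \{1, \ldots, T\}^2$ have $|s - t| < N$ or $s \vee t < t_0$. Expanding the square therefore gives
\[
\E \left( \frac{1}{T} \sum_{t=1}^T \varphi(X_t) \right)^2 \le \frac{2NT + t_0^2}{T^2} + \kappa_N + \frac{1}{N}.
\]
Let $T \to \infty$ and then $N \to \infty$.

In the unbounded case, the truncation $\varphi_L = (\varphi \wedge L) \vee (-L)$ is bounded and $\rho$-Lipschitz. Since $|\varphi|$ is bounded by an affine function of $\rho(\cdot, x_0)$, both $\sup_t \E[ (\varphi - \varphi_L)^2(X_t) ]$ and $\int |\varphi - \varphi_L| \, d\pi$ tend to $0$ as $L \to \infty$. The claim follows from the bounded case and Minkowski's inequality.
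\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} works directly under the initial law $\mu$ and does not require $\pi$ to be invariant. Containment enters only through $\kappa_n \to 0$, and the adaptation condition only through the conclusion of Lemma~\ref{lem:powers}, which concerns the kernels started at the current state. Any other way of checking these two properties gives Theorems~\ref{thm:main} and~\ref{thm:lln}.

The argument is also quantitative. Summing the inequality in \eqref{eq:step} shows that every adaptive process satisfies
\[
\W_{\rho \wedge 1}(\mu\A^{(t)}, \pi) \le \kappa_N + \sum_{n=1}^N \E \, G_{t-n, n},
\qquad 1 \le N \le t,
\]
and \eqref{eq:recursion} bounds the sum in terms of single steps of the kernels. The resulting rates for particular algorithms are left for future work.

\end{document}
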